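\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Oldroyd-B model without a Lyapunov functional]
{The Oldroyd-B model with stress dissipation: a proof without a Lyapunov
functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Constantin, Wu, Zhao and Zhu on small
global solutions of the inviscid Oldroyd-B model with stress dissipation
$(-\Delta)^\beta$, $\frac12\le\beta\le1$. After a Fourier transform in space
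and time, the stress dominates the velocity gradient pointwise. This yields one
linear $L^2$ estimate, from which the global bound, existence, uniqueness and
the vanishing viscosity limit all follow.
\end{abstract}

\maketitle

\section{Introduction}

The Oldroyd-B system \cite{Old} describes a dilute polymer solution through the
velocity of the solvent and an added elastic stress. It loses energy in two
ways, by solvent viscosity and by stress relaxation. The first disappears at
infinite Reynolds number and the second at infinite Weissenberg number. If both
are dropped and the stress is allowed to diffuse, one arrives at
\begin{equation}\label{OB}
\begin{cases}
\pa_t u+u\cdot\na u+\na p=\na\cdot\tau,\qquad x\in\RR^d,\ t>0,\\
\pa_t\tau+u\cdot\na\tau+\eta\Lambda^{2\beta}\tau+Q(\tau,\na u)=D(u),\\
\na\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress
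matrix $\tau$. We have $\eta>0$, $\Lambda=(-\Delta)^{1/2}$ and
\[
Q(\tau,\na u)=\tau W(u)-W(u)\tau-b\big(D(u)\tau+\tau D(u)\big),
\qquad |b|\le1,
\]
where $D(u)$ and $W(u)$ are the symmetric and antisymmetric parts of $\na u$.

Our purpose is to give a simpler proof of the following result. It is the main
theorem of Constantin, Wu, Zhao and Zhu \cite{CWZZ}, who state it for $d=2,3$.

\begin{theorem}\label{main}
Let $d\ge2$, $s>1+\frac d2$, $\frac12\le\beta\le1$ and $\eta>0$. There are
$\varepsilon_0,C>0$, depending only on $d,s,\beta,\eta$, with the following
property. If $\na\cdot u_0=0$, $\tau_0$ is symmetric and
\[
\|u_0\|_{H^s}+\|\tau_0\|_{H^s}\le\varepsilon,
\qquad 0<\varepsilon\le\varepsilon_0,
\]
then \eqref{OB} has a global solution with
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\|u\|_{H^s}+\|\tau\|_{H^s}\big)
+\|\na u\|_{L^2(0,\infty;H^{s-\beta})}
+\|\Lambda^\beta\tau\|_{L^2(0,\infty;H^s)}\le C\varepsilon .
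\end{equation}
It is the only solution with these data in
$L^\infty_{\rm loc}([0,\infty);H^s)$.
\end{theorem}

For $\beta=1$ and with a damping term in the stress equation, small global
solutions had been found by Elgindi and Rousset \cite{ER} for $d=2$ and by
Elgindi and Liu \cite{EL} for $d=3$. Without damping, the difficulty is to
recover the bound on $\na u$ in \eqref{bound}, which the energy identity does
not give. That bound was discovered in \cite{CWZZ}. It is proved there by adding
to the $H^s$ energy a small multiple of the cross term
$(u,\na\cdot\tau)_{H^{s-\beta}}$, a device in the tradition of Shizuta and
Kawashima \cite{SK}, and estimating seven resulting terms. Uniqueness is a
separate argument with two cases; for $\beta<1$ it needs a second functional, at
the level of $H^\beta$, and seven more estimates. Functionals of the same kind
underlie the recent work of Lu, Liang and Yin \cite{LLY} on rougher data and of
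Misio{\l}ek, Wu and Yu \cite{MWY} on the solution map.

We use no such functional. Drop the quadratic terms in \eqref{OB}, ignore the
ends of the time interval, and take the Fourier transform in $(t,x)$, with dual
variables $(\omega,\xi)$. The two equations give
\[
|\omega|\,|\wt u|\le|\xi|\,|\wt\tau|,
\qquad
\tfrac1{\sqrt2}|\xi|\,|\wt u|\le(|\omega|+\eta|\xi|^{2\beta})\,|\wt\tau| .
\]
Use the first where $|\omega|\ge|\xi|$ and the second elsewhere. Then
\[
\tfrac1{\sqrt2}|\xi|\,|\wt u|\le(|\xi|+\eta|\xi|^{2\beta})\,|\wt\tau|
\]
at every frequency, and Plancherel's theorem transfers the dissipation from
$\tau$ to $u$. This is Lemma \ref{key} below. Together with the plain $L^2$
energy identity, it gives an estimate for the system with frozen coefficients
that loses no derivative and is uniform in time (Proposition \ref{lin}). Applied
to the derivatives of order $s$ of a solution, that estimate gives
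\eqref{bound}. Applied to a difference, it gives existence and uniqueness at
once. All $\beta\in[\frac12,1]$ are treated together, and only one commutator
occurs.

The argument is insensitive to viscosity. Consider
\begin{equation}\label{OBnu}
\begin{cases}
\pa_t u+u\cdot\na u+\na p+\nu\Lambda^{2\alpha}u=\na\cdot\tau,\\
\pa_t\tau+u\cdot\na\tau+\eta\Lambda^{2\beta}\tau+Q(\tau,\na u)=D(u),\\
\na\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}

\begin{theorem}\label{visc}
Theorem \ref{main} holds for \eqref{OBnu} for all $\nu>0$ and $0\le\alpha\le1$,
with $\varepsilon_0$ and $C$ independent of $\nu$ and $\alpha$. Moreover,
$\sqrt\nu\,\|\Lambda^\alpha u\|_{L^2(0,\infty;H^s)}\le C\varepsilon$.
\end{theorem}

\begin{theorem}\label{limit}
Let $(u,\tau)$ and $(u^\nu,\tau^\nu)$ be the solutions given by Theorems
\ref{main} and \ref{visc} for the same data. Then, for all $t\ge0$,
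\[
\|(u^\nu,\tau^\nu)(t)-(u,\tau)(t)\|_{L^2}
\le\nu\,\big(e^{C\varepsilon t}-1\big).
\]
\end{theorem}

The corresponding results in \cite{CWZZ} assume $\alpha\le3\beta-1$ and, for the
limit, $s\ge2\alpha+2\beta-1$. The first restriction comes from the interaction
of the viscosity with the cross term. Neither is needed here.

Some of our tools are borrowed. Turning a resolvent inequality into a
time-integrated bound by Plancherel's theorem in $t$ is a familiar step in
Kato's theory of smooth operators \cite{Kato} and in control theory \cite{BZ};
we have not seen it applied to \eqref{OB}. Constructing solutions from
regularized equations, with bounds in a high norm and convergence in a low one,
is classical (see \cite[Chapter 3]{MB}). The commutator estimate is a weak form
of that of Kato and Ponce \cite{KP}, and its Fourier proof is standard (compare
\cite{FMRR}). For further results on \eqref{OB}, see \cite{WZ} for critical
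Besov spaces and \cite{WWXZ} for decay rates. We do not address the range
$\beta<\frac12$.

\section{Proof of Theorem \ref{main}}\label{sec2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\RR^d)$, and $L^q_TX$ for $L^q(0,T;X)$. Let
$\jb\xi=(1+|\xi|^2)^{1/2}$, $J=(I-\Delta)^{1/2}$ and
$\|f\|_{H^r}=\|J^rf\|$. Let $S_n$ be the Fourier cutoff to $|\xi|\le n$, with
$S_\infty=I$, and let $\PP$ be the Leray projection. Constants $C$ depend only
on $d,s,\beta,\eta$.

A \emph{pair} consists of a real divergence-free vector field and a real
symmetric matrix field. For pairs $U=(u,\tau)$ and $V=(v,\sigma)$ put
\begin{align*}
LV&=\big(-\PP\na\cdot\sigma,\ \eta\Lambda^{2\beta}\sigma-D(v)\big),\\
B(U,V)&=\big(\PP(u\cdot\na v),\ u\cdot\na\sigma+Q(\tau,\na v)\big).
\end{align*}
These are again pairs. With
$\na p=(I-\PP)(\na\cdot\tau-u\cdot\na u)$, the system \eqref{OB} becomes
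\begin{equation}\label{abs}
\pa_tU+LU+B(U,U)=0,\qquad U(0)=U_0=(u_0,\tau_0).
\end{equation}
We call a time-dependent pair $V$ \emph{regular} on $[0,T]$ if
$V\in L^\infty_TH^2$ and $\pa_tV\in L^1_TL^2$. Since $s>1+\frac d2\ge2$, every
solution of \eqref{abs} in $L^\infty_TH^s$ is regular. We measure pairs by
\[
N_T(V)=\sup_{0\le t\le T}\|V(t)\|+\|\Lambda^\beta\sigma\|_{L^2_TL^2}
+\|\na v\|_{L^2_TH^{-\beta}} .
\]
Because $\frac12\le\beta\le1$,
\begin{equation}\label{sym}
|\xi|\le|\xi|^\beta\jb\xi^{\beta},\qquad |\xi|\le\jb\xi^{2\beta},
\end{equation}
and therefore
\begin{equation}\label{grad}
\|\na V\|_{L^2_TH^{-\beta}}\le N_T(V),\qquad
\|\na U\|_{L^2_TH^{s-1}}\le N_T(J^sU).
\end{equation}

The first lemma bounds the last term of $N_T$ by the other two.

\begin{lemma}\label{key}
Let $V$ be regular on $[0,T]$ and let $\pa_tV+LV=F+R$, where $F\in L^2_TL^2$ and
$R\in L^1_TL^2$. Then
\[
\|\na v\|_{L^2_TH^{-\beta}}\le C\big(\|V\|_{L^\infty_TL^2}
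+\|\Lambda^\beta\sigma\|_{L^2_TL^2}
+\|F\|_{L^2_TH^{-\beta}}+\|R\|_{L^1_TL^2}\big).
\]
\end{lemma}

\begin{proof}
Let $\wh f$ denote the Fourier transform in $x$, and set
\[
\wt f(\omega,\xi)=\int_0^Te^{-i\omega t}\wh f(t,\xi)\,dt,\qquad
h(\xi)=|\wh V(0,\xi)|+|\wh V(T,\xi)|+\int_0^T|\wh R(t,\xi)|\,dt .
\]
We have $\wt{\pa_tV}=i\omega\wt V+e^{-i\omega T}\wh V(T)-\wh V(0)$. Also
$|\wt{D(v)}|=\frac1{\sqrt2}|\xi||\wt v|$, since $\xi\cdot\wt v=0$. The two
components of the equation thus give, almost everywhere,
\begin{align}
|\omega|\,|\wt v|&\le|\xi|\,|\wt\sigma|+|\wt F|+h,\label{first}\\
\tfrac1{\sqrt2}|\xi|\,|\wt v|
&\le(|\omega|+\eta|\xi|^{2\beta})\,|\wt\sigma|+|\wt F|+h.\label{second}
\end{align}
If $|\omega|\ge|\xi|$, multiply \eqref{first} by $|\xi|/|\omega|$. Otherwise use
\eqref{second}. In both cases
\[
\tfrac1{\sqrt2}|\xi|\,|\wt v|\le(|\xi|+\eta|\xi|^{2\beta})\,|\wt\sigma|
+|\wt F|+\min\{1,|\xi|/|\omega|\}\,h .
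\]
Multiply by $\jb\xi^{-\beta}$ and take the $L^2$ norm in $(\omega,\xi)$. By
\eqref{sym}, the coefficient of $|\wt\sigma|$ is then at most
$(1+\eta)|\xi|^\beta$, and
\[
\jb\xi^{-2\beta}\int_\RR\min\{1,|\xi|/|\omega|\}^2\,d\omega
=4|\xi|\jb\xi^{-2\beta}\le4 .
\]
The lemma follows from Plancherel's theorem, because
$\|h\|\le2\|V\|_{L^\infty_TL^2}+\|R\|_{L^1_TL^2}$ by Minkowski's inequality.
\end{proof}

We need three elementary inequalities for scalar functions.

\begin{lemma}\label{calc}
For $|r|\le1$,
\begin{align}
\|fg\|_{H^r}&\le C\|f\|_{H^s}\|g\|_{H^r},\label{prod}\\
\|J^s(fg)-fJ^sg\|&\le C\|\na f\|_{H^{s-1}}\|g\|_{H^{s-1}},\label{comm}\\
\|fg\|_{H^\beta}&\le C\big(\|f\|_{H^s}\|\Lambda^\beta g\|
+\|\na f\|\,\|g\|\big).\label{low}
\end{align}
\end{lemma}

\begin{proof}
Since $s-1>\frac d2$, we have $\|\wh\phi\|_{L^1}\le C\|\phi\|_{H^{s-1}}$ for
every $\phi$. Hence \eqref{prod} and \eqref{comm} follow from Young's
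convolution inequality and, respectively,
\[
\jb\xi^r\le C\jb{\xi-\zeta}\jb\zeta^r,\qquad
|\jb\xi^s-\jb\zeta^s|\le
C|\xi-\zeta|\big(\jb{\xi-\zeta}^{s-1}+\jb\zeta^{s-1}\big).
\]
For \eqref{low}, let $g_0=S_1g$. As
$\|g-g_0\|_{H^\beta}\le C\|\Lambda^\beta g\|$, the product $f(g-g_0)$ is covered
by \eqref{prod}. For $1\le p\le2$ and $\frac1q=\frac1p-\frac12$, the
inequalities of H\"older and Bernstein give
\[
\|\na(fg_0)\|_{L^p}\le\|\na f\|\,\|g_0\|_{L^q}+\|f\|\,\|\na g_0\|_{L^q}
\le C\big(\|\na f\|\,\|g\|+\|f\|\,\|\Lambda^\beta g\|\big).
\]
Take $p=2$ and $p=\frac{2d}{d+2}$. By Sobolev's inequality
$\|\phi\|\le C\|\na\phi\|_{L^{2d/(d+2)}}$, this bounds $fg_0$ in $H^1$, and so
in $H^\beta$.
\end{proof}

Apart from $\PP$, the entries of $B(U,V)$ are sums of products of an entry of
$U$ and an entry of $\na V$. So Lemma \ref{calc} applies to $B$ directly.

\begin{proposition}\label{lin}
There are $\delta\in(0,1]$ and $K\ge1$, depending only on $d,s,\beta,\eta$, such
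that the following holds for all $T>0$ and $1\le n\le\infty$. If $U$ is a pair
with $N_T(J^sU)\le\delta$, and $V=S_nV$ is a regular solution of
\begin{equation}\label{lineq}
\pa_tV+LV+S_nB(U,V)=R,\qquad R\in L^1_TL^2,
\end{equation}
then
\[
N_T(V)\le K\big(\|V(0)\|+\|R\|_{L^1_TL^2}\big).
\]
\end{proposition}

\begin{proof}
Put $N=N_T(V)$, which is finite, and $M=\|V(0)\|+\|R\|_{L^1_TL^2}$. Take the
inner product of \eqref{lineq} with $V$. The transport terms vanish because
$\na\cdot u=0$, and $(\na\cdot\sigma,v)+(D(v),\sigma)=0$ because $\sigma$ is
symmetric. Hence
\begin{equation}\label{energy}
\frac12\frac d{dt}\|V\|^2+\eta\|\Lambda^\beta\sigma\|^2
=(R,V)-(Q(\tau,\na v),\sigma).
\end{equation}
The last term is a combination of terms $(\pa_iv_j,\tau_{kl}\sigma_{pq})$, so
\eqref{low} gives
\[
|(Q(\tau,\na v),\sigma)|\le C\|\na v\|_{H^{-\beta}}
\big(\|\tau\|_{H^s}\|\Lambda^\beta\sigma\|+\|\na\tau\|\,\|\sigma\|\big).
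\]
By \eqref{grad}, the integral of the right side over $(0,T)$ is at most
$C\delta N^2$. Thus
\begin{equation}\label{E}
\|V\|_{L^\infty_TL^2}^2+\|\Lambda^\beta\sigma\|_{L^2_TL^2}^2
\le C(MN+\delta N^2).
\end{equation}
Now apply Lemma \ref{key} with $F=-S_nB(U,V)$. By \eqref{prod} with $r=-\beta$
and \eqref{grad}, $\|F\|_{L^2_TH^{-\beta}}\le C\delta N$. Together with
\eqref{E}, the lemma yields
\[
N^2\le C(M^2+MN+\delta N^2).
\]
If $\delta$ is so small that $C\delta\le\frac12$, this implies $N\le KM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For integers $n\ge1$ consider
\begin{equation}\label{approx}
\pa_tU_n+LU_n+S_nB(U_n,U_n)=0,\qquad U_n(0)=S_nU_0 .
\end{equation}
On the Hilbert space of $L^2$ pairs fixed by $S_n$, the linear map $L$ and the
bilinear map $S_nB$ are bounded. So \eqref{approx} is an ordinary differential
equation, and it has a solution for as long as $\|U_n\|$ stays bounded.

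\smallskip
\emph{The global bound.} The pair $V=J^sU_n$ solves \eqref{lineq} with $U=U_n$
and
\[
R=S_n\big(B(U_n,J^sU_n)-J^sB(U_n,U_n)\big).
\]
Let $X(T)=N_T(J^sU_n)$. By \eqref{comm} and \eqref{grad},
\[
\|R\|_{L^1_TL^2}\le C\|\na U_n\|_{L^2_TH^{s-1}}^2\le CX(T)^2 .
\]
Proposition \ref{lin} therefore gives
\[
X(T)\le K\varepsilon+C_1X(T)^2\qquad\text{whenever }X(T)\le\delta,
\]
with $C_1=C_1(d,s,\beta,\eta)$. Fix $\varepsilon_0$ with
$2K\varepsilon_0\le\delta$ and $4C_1K\varepsilon_0<1$. Then $X$ cannot take the
value $2K\varepsilon$. Since $X$ is continuous and $X(0)\le\varepsilon$, the
solution $U_n$ is global and
\begin{equation}\label{unif}
N_T(J^sU_n)\le2K\varepsilon\le\delta\qquad\text{for all }T\text{ and }n .
\end{equation}

\smallskip
\emph{Existence and uniqueness.} Let $n<m\le\infty$. When $m=\infty$, let
$U_\infty$ stand for any solution of \eqref{abs} in $L^\infty_TH^s$, small or
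not. The difference $V=U_m-U_n$ is regular, $V=S_mV$, and
\[
\pa_tV+LV+S_mB(U_n,V)=-S_mB(V,U_m)-(S_m-S_n)B(U_n,U_n).
\]
We have $\|B(V,U_m)\|\le C\|U_m\|_{H^s}\|V\|$ and
$\|(S_m-S_n)f\|\le n^{-1}\|f\|_{H^1}$. By \eqref{prod} with $r=1$ and
\eqref{unif}, both $V(0)$ and the last term of the equation are at most $C/n$ in
$L^2$. Proposition \ref{lin} on $[0,t]$ gives
\[
\|V(t)\|\le\frac{C(1+t)}n+CA\int_0^t\|V(t')\|\,dt',
\qquad A=\|U_m\|_{L^\infty_TH^s},
\]
for $t\le T$. By Gronwall's inequality,
\begin{equation}\label{cauchy}
\sup_{0\le t\le T}\|U_m(t)-U_n(t)\|\le\frac{C(1+T)}n\,e^{CAT}.
\end{equation}

For finite $m$ we have $A\le1$. Hence $U_n$ converges in $C([0,T];L^2)$, for
every $T$, to a pair $U$. By \eqref{unif} and weak lower semicontinuity,
$N_T(J^sU)\le2K\varepsilon$ for all $T$, which gives \eqref{bound}. By
interpolation, $U_n\to U$ in $C([0,T];H^r)$ for every $r<s$. Taking
$r>1+\frac d2$, we see that $LU_n\to LU$ and $S_nB(U_n,U_n)\to B(U,U)$ in
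$C([0,T];L^2)$. So $U$ solves \eqref{abs}.

For $m=\infty$, \eqref{cauchy} shows that $U_n\to U_\infty$. Hence
$U_\infty=U$, and the solution is unique.
\end{proof}

\begin{remark}\label{cont}
The solution also belongs to $C([0,\infty);H^s)$. To see this, let $\rho_k$ be a
standard sequence of mollifiers in $x$. Friedrichs' lemma \cite{Fr} states that,
for $f\in W^{1,\infty}$ and $g\in L^2$, the function
$f\pa_j(\rho_k*g)-\rho_k*(f\pa_jg)$ has $L^2$ norm at most
$C\|\na f\|_{L^\infty}\|g\|$ and tends to $0$ in $L^2$. Now $Z=J^sU$ satisfies
\eqref{lineq} in distributions, with $n=\infty$ and with $R\in L^1_TL^2$ by
\eqref{comm}. So the regular pairs $Z_k=\rho_k*Z$ satisfy \eqref{lineq} with
right sides
\[
\rho_k*R+B(U,\rho_k*Z)-\rho_k*B(U,Z),
\]
which tend to $R$ in $L^1_TL^2$ by dominated convergence. Also
$Z_k(0)\to J^sU_0$ in $L^2$. Proposition \ref{lin}, applied to $Z_k-Z_l$, shows
that $Z_k$ is Cauchy in $C([0,T];L^2)$.
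\end{remark}

\section{Proof of Theorems \ref{visc} and \ref{limit}}

\begin{proof}[Proof of Theorem \ref{visc}]
Replace $L$ by $L_\nu V=LV+(\nu\Lambda^{2\alpha}v,0)$ throughout Section
\ref{sec2}. This is still a Fourier multiplier that maps pairs in $H^2$
boundedly to pairs in $L^2$. Only two lines change. The left side of
\eqref{first} becomes $|i\omega+\nu|\xi|^{2\alpha}|\,|\wt v|$, which is at least
$|\omega||\wt v|$. The left side of \eqref{energy} gains the nonnegative term
$\nu\|\Lambda^\alpha v\|^2$. Hence Lemma \ref{key}, Proposition \ref{lin},
Theorem \ref{main} and Remark \ref{cont} hold with the same constants.

Keeping the new term in \eqref{E} gives
$\nu\|\Lambda^\alpha v\|^2_{L^2_TL^2}\le CM^2$. For $V=J^sU_n$ we have
$M\le C\varepsilon$, and the last assertion follows on letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $U=(u,\tau)$, $U^\nu=(u^\nu,\tau^\nu)$ and $V=U-U^\nu$. Then $V(0)=0$ and
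\[
\pa_tV+L_\nu V+B(U^\nu,V)=-B(V,U)+(\nu\Lambda^{2\alpha}u,0).
\]
Since $2\alpha\le2<s$, the right side is at most $C\varepsilon(\|V\|+\nu)$ in
$L^2$. As $N_t(J^sU^\nu)\le\delta$, Proposition \ref{lin} for $L_\nu$ gives
\[
\|V(t)\|\le C\varepsilon\int_0^t\big(\|V(t')\|+\nu\big)\,dt' .
\]
Gronwall's inequality, applied to $\|V\|+\nu$, finishes the proof.
\end{proof}

\end{document}
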